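\documentclass[preprint,a4paper,12pt,3p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Nge}{\mathcal{N}}
\newcommand{\Mass}{\mathcal{M}}
\newcommand{\Prop}{\mathcal{S}}
\newcommand{\lsp}{\tilde{\chi}_1^0}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Loop-dominated singlino decays in the $\mu\nu$SSM - Correlation
between LSP decays and the solar mixing angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate in closed form the one-loop coupling of a singlino-like lightest
neutralino to leptons in the $\mu\nu$SSM with one right-handed neutrino
superfield, in the limit where the non-singlet superpartners are heavy. The
tree level amplitude for $\lsp\rightarrow l^\pm W^\mp$ falls with the square of
the heavy mass. The one-loop amplitude does not decouple and contains a term
proportional to $(m_{H_d}^2-m_{L_i}^2)\epsilon_i$. For a degenerate spectrum at
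$1$~TeV and $\tan\beta=10$ this term raises the width by almost three orders of
magnitude. The correlation with the atmospheric angle, which has been reported
to survive at NLO, therefore does not hold for a singlino in general. We derive
the relation which replaces it. For universal lepton couplings this relation is
valid to all orders and for any neutralino composition, and all radiative
corrections enter through one $R$-parity conserving number. If the tree level
mass term is aligned with the heaviest neutrino, loop-dominated decays follow
the second column of the lepton mixing matrix instead of the third, and the
electron fraction is $0.30$ instead of $0.02$.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Supersymmetric models can account for neutrino masses without a new high scale
if $R$-parity is broken by lepton number violating terms \cite{Hall:1983id}. In
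bilinear $R$-parity violation (BRpV) one neutrino becomes massive at tree level
and a second one through loops \cite{Hirsch:2000ef,Diaz:2003as}. The two
contributions are governed by two vectors in flavor space, the alignment
parameters $\Lambda_i$ and the bilinear parameters $\epsilon_i$. The same vectors
control the decay of the lightest supersymmetric particle (LSP). For a
neutralino this leads to the tree level prediction
\cite{Mukhopadhyaya:1998xj,Porod:2000hv}
\begin{align}
\frac{\Gamma(\lsp\rightarrow\mu^+W^-)}{\Gamma(\lsp\rightarrow\tau^+W^-)}
\approx\left|\frac{\Lambda_2}{\Lambda_3}\right|^2\approx\tan^2\theta_{atm}\quad.
\label{eq:oldcorrelation}
\end{align}
Relations of this kind are the basis of collider tests of the model, see for
example \cite{deCampos:2012,Choudhury:2026}.

In the $\mu\nu$SSM \cite{LopezFogliani:2005yw} both $\mu$ and $\epsilon_i$ arise
from the vacuum expectation value (VEV) of a right-handed sneutrino, and the LSP
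can be a singlino. With one right-handed neutrino superfield
Equation~\eqref{eq:oldcorrelation} holds at tree level for the singlino as well
\cite{Bartl:2009an}. One-loop corrections are known for the neutrino masses
\cite{Bartl:2009an,Ghosh:2010zi} and for the scalar sector
\cite{Biekotter:2017}. For the decays, the most complete treatment we know of is
that of Liebler and Porod \cite{Liebler:2011}, who extended their on-shell scheme
\cite{Liebler:2010bi} to BRpV and the $\mu\nu$SSM. They observed that one-loop
mixing matrices, inserted into the tree level width, destroy
Equation~\eqref{eq:oldcorrelation} for a singlino. From a numerical study of
benchmark points they concluded that this is a defect of the approximation and
that the complete NLO calculation restores the correlation.

In this paper we solve the singlino case analytically in the limit where the
non-singlet superpartners have masses of order $M$, well above the singlino mass
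and the electroweak scale. We find that the correlation is in general not
restored. Below $M$ there is only one renormalizable operator through which the
singlino can decay, its Yukawa coupling to the lepton and Higgs doublets. This
coupling vanishes identically at tree level, so that the tree level amplitude is
of order $1/M^2$. At one-loop level it is generated with a finite coefficient of
order $M^0$, given in Equations~\eqref{eq:main}--\eqref{eq:p1}. The loop is thus
the leading contribution, and its dominant part points along $\vec\epsilon$
rather than $\vec\Lambda$. We then obtain the general form of the correlation to
all orders, Equation~\eqref{eq:generalcorrelation}, which contains both the known
result and the new singlino limit.

Several related observations exist. A singlino coupling proportional to
$\epsilon_i$ is known from spontaneous $R$-parity violation \cite{Hirsch:2008},
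and a similar axino coupling arises if $H_d$ and $L_i$ have different
Peccei-Quinn charges \cite{Choi:2001}. In both cases it is a tree level effect
which is absent in the present model. The one-loop mixing of the singlino with
gauginos, which is one of our graphs, was noted in \cite{Bartl:2009an}. Loop
induced Yukawa couplings of singlet scalars were studied in
\cite{Hodgkinson:2007}, and a light neutralino was described as a heavy neutral
lepton in \cite{Dreiner:2023}. Our treatment of the neutrino mass matrix uses the
parametrization of Casas and Ibarra \cite{Casas:2001} in its rank two form
\cite{Ibarra:2003}.

We proceed in the following order: Section~\ref{sec:model} fixes the model and
the basis. In Section~\ref{sec:tree} we determine the size of the tree level
amplitude. Section~\ref{sec:loop} contains the one-loop calculation and its
relation to the on-shell scheme. The neutrino masses are treated in
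Section~\ref{sec:numasses}, the widths and correlations in
Section~\ref{sec:correlations}. Our conclusions follow in
Section~\ref{sec:conclusion}, and \ref{sec:checks} gives three checks of the loop
calculation.

\section{Model definition}
\label{sec:model}

We use the superpotential and the neutralino mass matrix of \cite{Liebler:2011}
and rewrite them in a basis adapted to the heavy mass limit. Decay amplitudes
are always taken at first order and neutrino masses at second order in the
lepton number violating parameters.

\subsection{Superpotential, soft terms and aligned basis}

With $A\cdot B=A^1B^2-A^2B^1$ the relevant part of the superpotential is
\begin{align}
{\cal W}=h_i\,\widehat H_d\cdot\widehat L_i\,\widehat l_i^c
+h_b\,\widehat H_d\cdot\widehat Q\,\widehat b^c
-\lambda\,\widehat\nu^c\,(\widehat H_d-\eta_i\widehat L_i)\cdot\widehat H_u
+\frac13\kappa\,(\widehat\nu^c)^3\quad,
\end{align}
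where $h_i$ and $h_b$ are real. The singlet VEV gives $\mu=\lambda v_c/\sqrt2$,
$\epsilon_i=Y_\nu^iv_c/\sqrt2$ and the singlino mass
$m_S=\sqrt2\kappa v_c$. We choose $m_S$, $v_u=vs_\beta$ and $v_d=vc_\beta$ real
and positive, with $s_\beta=\sin\beta$, $c_\beta=\cos\beta$ and $v=246$~GeV. The
two flavor vectors are used in the dimensionless form
\begin{align}
\eta_i=\frac{Y_\nu^i}{\lambda}=\frac{\epsilon_i}{\mu},\qquad
\xi_i=\frac{\Lambda_i}{\mu v},\qquad \Lambda_i=\mu v_i^*+v_d\epsilon_i\quad.
\end{align}
The soft terms are those of \cite{Liebler:2011}, with flavor diagonal slepton
masses $m_{L_i}^2,m_{E_i}^2$ and trilinear couplings $h_iA_i$ and $h_bA_b$. As
there, the soft couplings $T_\nu^i$ are traded for the sneutrino VEVs $v_i$.

We perform the rotation \cite{Hall:1983id,Banks:1995}
\begin{align}
\widehat H_d\rightarrow\widehat H_d+\eta_i\widehat L_i,\qquad
\widehat L_i\rightarrow\widehat L_i-\eta_i^*\widehat H_d\quad,
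\end{align}
and work from now on in the resulting aligned basis. Since there is only one
singlet, the rotation removes $\epsilon_i$ and $Y_\nu^i$ at the same time. The
sneutrino VEVs become $\xi_i^*v/\sqrt2$. The rotation also generates the
superpotential terms $h_j\eta_i\widehat L_i\cdot\widehat L_j\widehat l^c_j$ and
$h_b\eta_i\widehat L_i\cdot\widehat Q\,\widehat b^c$, their soft counterparts and
the scalar mixing
\begin{align}
V\supset\Delta_i\,H_d^\dagger\tilde L_i+h.c.,\qquad
\Delta_i=(m_{H_d}^2-m_{L_i}^2)\,\eta_i\quad.
\label{eq:Delta}
\end{align}
If a soft term $H_d^\dagger\tilde L_i$ is present before the rotation, as in
\cite{Biekotter:2017}, its coefficient has to be added to $\Delta_i$.

We assume that $|\mu|$, $|M_1|$, $|M_2|$, the mass $m_A$ of the second Higgs
doublet and the sfermion masses are of order $M\gg m_S,v$. The masses of the
singlet scalars are arbitrary.

\subsection{Masses and propagators of the scalar doublets}

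We define $\bar H_u=(H_u^{0*},-H_u^{+*})^T$, so that
$X\cdot H_u=\bar H_u^\dagger X$. The five doublets
$\Phi=(\bar H_u,H_d,\tilde L_i)$ then all have hypercharge $-1/2$. At leading
order in $v/M$ their mass term $\Phi^\dagger\Mass^2\Phi$ is $SU(2)$ invariant and
has one massless eigenstate, the Standard Model doublet $\phi$:
\begin{align}
\bar H_u\supset s_\beta\,\phi,\qquad H_d\supset c_\beta\,\phi,\qquad
\tilde L_i\supset\xi_i^*\,\phi\quad.
\label{eq:lightdoublet}
\end{align}
This fixes the form of the mass matrix,
\begin{align}
\Mass^2=\begin{pmatrix}
m_A^2c_\beta^2&-m_A^2s_\beta c_\beta&-{\cal B}_j\\
-m_A^2s_\beta c_\beta&m_A^2s_\beta^2&\Delta_j\\
-{\cal B}_i^*&\Delta_i^*&m_{L_i}^2\delta_{ij}\end{pmatrix},\qquad
s_\beta{\cal B}_i=c_\beta\Delta_i+m_{L_i}^2\xi_i\quad,
\label{eq:scalarmass}
\end{align}
with $m_A^2s_\beta^2=m_{H_d}^2+|\mu|^2$. The relation for ${\cal B}_i$ is the
sneutrino tadpole equation.

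For Euclidean momentum $k$ we write $P_0=1/k^2$, and
$P_A,P_L,P_E,P_\mu,P_r$ for $1/(k^2+|m|^2)$ with
$m=m_A,m_{L_i},m_{E_i},\mu,M_r$. The scalar propagator is
$G=\langle\Phi\Phi^\dagger\rangle=(k^2+\Mass^2)^{-1}$. Its Higgs block reads
\begin{align}
G_{uu}=s_\beta^2P_0+c_\beta^2P_A,\qquad
G_{dd}=c_\beta^2P_0+s_\beta^2P_A,\qquad
G_{ud}=s_\beta c_\beta(P_0-P_A)\quad.
\label{eq:GHiggs}
\end{align}
At first order the mixed entries are
$G_{Xi}=(G_{Xu}{\cal B}_i-G_{Xd}\Delta_i)P_L$ for $X=u,d$. Eliminating
${\cal B}_i$ gives
\begin{align}
G_{di}&=P_L\left[-\Delta_iP_A+c_\beta\,m_{L_i}^2\xi_i\,(P_0-P_A)\right]\quad,
\label{eq:Gdi}\\
s_\beta G_{ui}&=P_L\left[c_\beta\Delta_iP_A
+m_{L_i}^2\xi_i\,(s_\beta^2P_0+c_\beta^2P_A)\right]\quad.
\label{eq:Gui}
\end{align}

\subsection{Masses and couplings of the fermions}

We use Weyl spinors: the singlino $S=\nu^c$, the lepton doublets $\ell_i$, the
gauginos $\tilde V^a=\tilde B,\tilde W^{1,2,3}$, the higgsino
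$\psi_d=\tilde H_d$ and the row vector
$\psi_u=(\tilde H_u^0,-\tilde H_u^+)$. With the generators
$T^a=-\frac12,\frac12\sigma^{1,2,3}$ the Lagrangian contains
\begin{align}\nonumber
-\Lag\supset\;&\frac12m_SSS+\frac12M_a\tilde V^a\tilde V^a-\mu\,\psi_u\psi_d
-\lambda S\left(\bar H_u^\dagger\psi_d+\psi_uH_d\right)\\
&+\sqrt2g_a\tilde V^a\left(H_d^\dagger T^a\psi_d+\tilde L_i^\dagger T^a\ell_i
-\psi_uT^a\bar H_u\right)+h.c.\quad.
\label{eq:lagrangian}
\end{align}
The only other interaction of $S$ is $\kappa\,\tilde\nu^cSS$. The index $r=1,2$
labels the two gauge groups, with $g_1=g'$ and $g_2=g$. Summing $g_a^2T^aT^a$
over one group gives
\begin{align}
C_1=\frac14g'^2,\qquad C_2=\frac34g^2\quad.
\end{align}

\section{Tree level decay widths of $\lsp\rightarrow l^\pm W^\mp$}
\label{sec:tree}

Below the scale $M$ the only gauge invariant operator of dimension at most four
which contains $S$ and a lepton is
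\begin{align}
-\Lag_{\rm eff}=y_i\,S\,\phi^\dagger\ell_i+h.c.\quad.
\label{eq:yukawa}
\end{align}
It mixes $S$ and $\nu_i$ with the angle $\theta_i=y_iv/(\sqrt2m_S)$, and so gives
a left-handed $W$ coupling of modulus $g|\theta_i|/\sqrt2$. For $m_S>m_W$ the
width is
\begin{align}
\Gamma_i\equiv\Gamma(\lsp\rightarrow l_i^+W^-)
=\frac{m_S|y_i|^2}{32\pi}\left(1-\frac{m_W^2}{m_S^2}\right)^2
\left(1+\frac{2m_W^2}{m_S^2}\right)\quad,
\label{eq:width}
\end{align}
where $m_S$ now denotes the physical mass.

At tree level the operator \eqref{eq:yukawa} is absent. The aligned basis has no
vertex with both $S$ and $\ell_i$, and for $\phi=0$ neither field mixes with a
heavy fermion. The first contribution has dimension six. Integrating out the
higgsinos in Equation~\eqref{eq:lagrangian} gives the term
$-\sqrt2g_a\lambda\cos2\beta\,(\phi^\dagger T^a\phi)S\tilde V^a/\mu$ in $-\Lag$.
The gauginos couple to the leptons through
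$\sqrt2g_a\xi_i\tilde V^a\phi^\dagger T^a\ell_i$, and integrating them out yields
\begin{align}
-\Lag_{\rm eff}=\sum_a\frac{g_a^2}{M_a}\left[
\frac{2\lambda\cos2\beta}{\mu}\,\xi_i\,(\phi^\dagger T^a\phi)\,S\,\phi^\dagger T^a\ell_i
-\left(\xi_i\,\phi^\dagger T^a\ell_i\right)^2\right]+h.c.\quad.
\label{eq:treeoperators}
\end{align}
For $\phi=(v/\sqrt2,0)^T$ the second term is the neutrino mass matrix
$a\,\xi_i\xi_j$. The first term acts in Equation~\eqref{eq:width} like a coupling
$y_i=p^{(0)}\xi_i$. The two coefficients are
\begin{align}
a=-\frac{v^2}{4}\left(\frac{g'^2}{M_1}+\frac{g^2}{M_2}\right),\qquad
p^{(0)}=-\lambda\cos2\beta\,\frac{a}{\mu}\quad.
\label{eq:p0}
\end{align}
Up to the overall sign convention this is the heavy mass limit of the $N_{15}$
term of the coupling $O_L$ in \cite{Bartl:2009an,Liebler:2011}. The other terms of
$O_L$ are smaller by $m_S/M$. The right-handed coupling is of order
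$g\lambda h_i\xi_iv^2/M^2$. It also decouples, and we neglect it.

No term proportional to $\eta_i$ occurs at tree level, at any order in $v/M$ and
for any neutralino. Indeed, for $\xi_i=0$ the sneutrino VEVs vanish in the aligned
basis, and the fermion mass matrices conserve lepton number.\footnote{This also
applies to the right-handed coupling, although the approximate formula for it in
\cite{Liebler:2011} shows a small term proportional to $\epsilon_i$.}

\section{One-loop coupling of the singlino to leptons}
\label{sec:loop}

No symmetry forbids the operator \eqref{eq:yukawa}. Since its tree level
coefficient vanishes for all values of the parameters, the one-loop coefficient
receives no contribution from counterterms or from shifts of the VEVs. It is
finite and independent of the renormalization scheme, as for any natural relation
in the sense of \cite{Georgi:1974}. We now calculate it.

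\subsection{Basic principles}

We treat $\phi$ as a constant background and determine the $S\ell_i$ mass term at
zero momentum and first order in $\phi$. Let external fermions $\chi_I$ couple to
internal ones through $-\Lag=\frac12\psi^Tm\psi+\chi_ID_I\psi+h.c.$, where the
row vectors $D_I$ are linear in the scalar fluctuations. The one-loop
contribution to the mass matrix of the $\chi_I$ is
\begin{align}
\delta m_{IJ}=-\int_k\left\langle D_I\,\Prop\,D_J^T\right\rangle,\qquad
\Prop=m^\dagger\left(k^2+mm^\dagger\right)^{-1},\qquad
\int_k=\frac{1}{16\pi^2}\int_0^\infty k^2\,dk^2\quad.
\label{eq:master}
\end{align}
The brackets denote the scalar propagator, and $\Prop$ is the chirality flipping
part of the fermion propagator. For constant $D_I$ and $k=0$ the integrand is the
seesaw formula, which fixes sign and normalization. Writing $m=m_0+m_1$, with
$m_1$ linear in $\phi$, and expanding gives
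\begin{align}
\Prop=\Prop_0+k^2\left(k^2+m_0^\dagger m_0\right)^{-1}m_1^\dagger
\left(k^2+m_0m_0^\dagger\right)^{-1}-\Prop_0\,m_1\,\Prop_0+\ldots\quad.
\label{eq:expansion}
\end{align}
From Equations~\eqref{eq:lightdoublet} and \eqref{eq:lagrangian} we read off
\begin{align}\nonumber
\Prop_0(\psi_u,\psi_d)&=-\mu^*P_\mu,&
m_1(\psi_u,\tilde V^a)&=-\sqrt2g_as_\beta\,T^a\phi,\\
\Prop_0(\tilde V^a,\tilde V^a)&=M_a^*P_a,&
m_1(\psi_d,\tilde V^a)&=\sqrt2g_ac_\beta\,\phi^\dagger T^a\quad.
\end{align}
Equation~\eqref{eq:expansion} then yields
\begin{align}
\Prop(\psi_u,\tilde V^a)=\sqrt2g_a\,P_\mu P_a
\left(\mu^*M_a^*c_\beta-k^2s_\beta\right)\phi^\dagger T^a\quad.
\label{eq:SuV}
\end{align}

\subsection{Contributing graphs}

We first set $h_i=0$ and add the lepton Yukawa couplings at the end.

An irreducible graph has one fermion line and one boson line between the $S$
vertex and the $\ell_i$ vertex. The boson is a scalar, because $S$ has no gauge
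interactions. The $S$ vertex supplies one of the pairs $(\psi_u,H_d)$,
$(\psi_d,\bar H_u^\dagger)$ or $(S,\tilde\nu^c)$. These fields are colorless, so
the $\ell_i$ vertex has to supply $(\tilde V^a,\tilde L_i^\dagger)$. None of
$\psi_u,\psi_d,S$ mixes with a gaugino at $\phi=0$, and hence the single power of
$\phi$ sits on the fermion line. The scalar line then conserves hypercharge, which
leaves only $\langle H_d\tilde L_i^\dagger\rangle$. With
Equations~\eqref{eq:master} and \eqref{eq:SuV} this graph gives
\begin{align}
y_i^{V}=2\lambda\sum_rC_r\int_kG_{di}\,P_\mu P_r
\left(\mu^*M_r^*c_\beta-k^2s_\beta\right)\quad.
\label{eq:yV}
\end{align}

A reducible graph consists of a tree level Yukawa vertex and a one-loop mixing on
one leg. Mixing on the scalar leg does not contribute, since no scalar couples to
$S\ell_i$. Gauge invariance allows $\ell_i$ to mix with the higgsinos and $S$ to
mix with the bino.

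On the lepton leg, the kinetic mixing of $\ell_i$ and $\psi_d$ is removed by
adding a multiple of $\psi_d$ to $\ell_i$. This creates no new coupling of
$\ell_i$. The bottom-sbottom loop enters the lepton leg only in this way and thus
drops out. A mass term $-\Lag\supset\delta\mu_i\,\psi_u\ell_i$ requires vertices
of $\psi_u$ and $\ell_i$ whose lines can be joined at $\phi=0$, and this selects
the gaugino vertices. Integrating out the higgsinos sets
$\psi_d=\delta\mu_i\ell_i/\mu$ in the vertex
$-\lambda s_\beta S\phi^\dagger\psi_d$. We obtain
\begin{align}
y_i^{\ell}=-\lambda s_\beta\frac{\delta\mu_i}{\mu},\qquad
\delta\mu_i=2\sum_rC_rM_r^*\int_kG_{ui}\,P_r\quad.
\label{eq:yl}
\end{align}

On the singlino leg, the two higgsino-Higgs loops generate the mass term
\begin{align}
\delta m_{S\tilde B}=-\sqrt2\lambda g'\mu^*\int_kP_\mu\,(G_{uu}-G_{dd})\quad.
\end{align}
The corresponding kinetic mixing has an effect smaller by $m_S/M$. Bino exchange
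with the vertex $-g'\xi_i\tilde B\phi^\dagger\ell_i/\sqrt2$ and
Equation~\eqref{eq:GHiggs} give
\begin{align}
y_i^{S}=\lambda g'^2\cos2\beta\,\frac{\mu^*}{M_1}\,\xi_i\int_kP_\mu\,(P_0-P_A)\quad.
\label{eq:yS}
\end{align}
This exhausts the graphs for $h_i=0$. None of them contains a gauge boson, so the
result does not depend on the gauge. None contains a singlet scalar or a further
power of $\lambda$ or $\kappa$, so these couplings need not be small.

Finally we include $h_i$ in the part proportional to $\eta_i$, for which we may
set $\xi_i=0$. Fermion lines then conserve lepton number, so the fermion at the
$\ell_i$ vertex cannot be a lepton. The only new possibility is the vertex
$h_i\,\psi_d\cdot\ell_i\,\tilde l_i^c$. The charged scalar $\tilde l_i^c$ needs the
insertion of $\phi$ to turn into a doublet, and the fermion line is therefore
$\Prop_0(\psi_u,\psi_d)$. The insertion is provided by
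\begin{align}
V\supset h_iX_i\,\phi\cdot\tilde L_i\,\tilde l_i^c+h.c.,\qquad
X_i=A_ic_\beta-\mu^*s_\beta\quad,
\end{align}
which gives $\langle H_d^\alpha\tilde l_i^c\rangle
=-h_iX_i^*\epsilon_{\gamma\alpha}\phi^{\gamma*}G_{di}P_E$. Using
$\epsilon_{\gamma\alpha}\epsilon_{\alpha\delta}=-\delta_{\gamma\delta}$ in
Equation~\eqref{eq:master} we find
\begin{align}
y_i^{h}=-\lambda h_i^2\mu^*X_i^*\int_kG_{di}\,P_\mu P_E\quad.
\label{eq:yh}
\end{align}

\subsection{Result}
\label{sec:result}

We insert Equations~\eqref{eq:Gdi} and \eqref{eq:Gui} into
Equations~\eqref{eq:yV}, \eqref{eq:yl} and \eqref{eq:yh}, and add
Equation~\eqref{eq:yS} and the tree level term. The coupling to be used in
Equation~\eqref{eq:width} is
\begin{align}
y_i=\left(p^{(0)}+p_i^{(1)}\right)\frac{\Lambda_i}{\mu v}
+q_i\,\frac{\epsilon_i}{\mu}\quad.
\label{eq:main}
\end{align}
The coefficient of $\epsilon_i/\mu$ is
\begin{align}\nonumber
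q_i=\frac{\lambda\,(m_{H_d}^2-m_{L_i}^2)}{16\pi^2}\bigg\{
&2\sum_rC_r\left[s_\beta J_2(M_r)
-c_\beta\frac{M_r^*}{\mu}\Big(J_2(M_r)+2|\mu|^2J_1(M_r)\Big)\right]\\
&+h_i^2\left(\mu^*A_i^*c_\beta-|\mu|^2s_\beta\right)J_1(m_{E_i})\bigg\}\quad.
\label{eq:q}
\end{align}
With $(x_1,\ldots,x_4)=(m_A^2,m_{L_i}^2,|\mu|^2,|m|^2)$ the loop functions are
\begin{align}
J_n(m)=\int_0^\infty\frac{x^n\,dx}{\prod_{j}(x+x_j)}
=-\sum_{j=1}^4\frac{(-x_j)^n\ln x_j}{\prod_{l\neq j}(x_l-x_j)},\qquad n=1,2\quad.
\end{align}
For four equal masses $M$ one has $J_1=1/(6M^4)$ and $J_2=1/(3M^2)$. The one-loop
coefficient of $\Lambda_i/(\mu v)$ is, for $h_i=0$,
\begin{align}\nonumber
p_i^{(1)}=\;&2\lambda m_{L_i}^2\sum_rC_r\int_kP_rP_L\Big[
c_\beta(P_0-P_A)P_\mu\left(\mu^*M_r^*c_\beta-k^2s_\beta\right)
-\frac{M_r^*}{\mu}\left(s_\beta^2P_0+c_\beta^2P_A\right)\Big]\\
&+\lambda g'^2\cos2\beta\,\frac{\mu^*}{M_1}\int_kP_\mu(P_0-P_A)\quad.
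\label{eq:p1}
\end{align}
All integrals converge in the ultraviolet and in the infrared. The formulas hold
for arbitrary ratios of the heavy masses, arbitrary $\tan\beta$ and arbitrary
phases. Corrections to them are suppressed by $m_S/M$, by $v^2/M^2$ or by a
further loop.

If all heavy mass parameters are scaled by a common factor, $q_i$ and $p_i^{(1)}$
stay constant whereas $p^{(0)}$ falls like $1/M^2$. The graphs do not cancel
each other: since $J_n>0$, the first line of Equation~\eqref{eq:q} is for example
a sum of positive terms whenever $\mu M_r<0$. For large $M$ the leading term of
the width is therefore the square of the one-loop amplitude. It is consistent to
keep this square, because the interference of the two-loop and the tree level
amplitude is suppressed by $v^2/M^2$.

\subsection{Relation to the on-shell scheme}
\label{sec:onshell}

In the broken phase our graphs form the self-energy
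$\delta m_{S\nu_i}=y_i^{\rm loop}v/\sqrt2$, which is momentum independent at
leading order in $1/M$. Inserted into the on-shell field renormalization
constants of \cite{Liebler:2010bi}, it gives
\begin{align}
\delta Z^L_{\nu_iS}=-\left(\delta Z^L_{S\nu_i}\right)^*,\qquad
\left|\delta Z^L_{S\nu_i}\right|=\frac{2\,|\delta m_{S\nu_i}|}{m_S}\quad.
\end{align}
This contribution is purely anti-hermitian. The scheme of
\cite{Liebler:2011,Liebler:2010bi} cancels the anti-hermitian part of $\delta Z$ by
the counterterm $\delta\Nge=\frac14(\delta Z^L-\delta Z^{L\dagger})\Nge$ of the
neutralino mixing matrix. Our term is thereby removed from the virtual
corrections. It reappears in the finite shift of the mass matrix, and so in the
one-loop mixing matrix $\Nge^{1L}$. It cannot be absorbed into the parameters, as
explained at the beginning of this section.

In this scheme the Born amplitude must therefore be evaluated with the one-loop
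mixing matrices. If the tree level matrices are combined with the counterterm
$\delta\Nge$, the leading term of the amplitude is lost. The breakdown of the tree
level cancellation in $O_L$ caused by $\Nge^{1L}$, which was observed in
\cite{Liebler:2011}, is in the heavy mass limit a physical effect. We have not
repeated the numerical calculation of \cite{Liebler:2011} and do not claim a value
for any of its benchmark points. The scenario GMSB~$5$, with a $203$~GeV singlino
and higgsinos near $1.4$~TeV, would be the natural place for a comparison.

\section{Neutrino masses}
\label{sec:numasses}

The importance of $q_i$ depends on the size of $\vec\eta$, which is fixed by the
neutrino masses. From here on we assume lepton universality: we neglect $h_i$ and
take $m_{L_i}^2=m_L^2$, so that the index of $q_i$ and $p_i^{(1)}$ can be dropped.

\subsection{Flavor structure to all orders}
\label{sec:allorders}

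The argument of this subsection needs no expansion in $1/M$. It holds for every
neutralino composition and also in BRpV.

Without lepton number violation the theory is invariant under $U(3)$ rotations of
the $\widehat L_i$. At the scale where the model is defined, this symmetry is
broken only by the two vectors $Y_\nu^i$ and $T_\nu^i$, or $\epsilon_i$ and
$B_i\epsilon_i$ in BRpV. It is formally restored if both transform as
antitriplets. At first order, any quantity which transforms in the same way is a
linear combination of the two vectors with flavor independent coefficients. Their
complex conjugates are excluded by the $U(1)$ factor. This applies to $\vec\xi$,
so that we can use $\vec\xi$ and $\vec\eta$ as a basis, and to every amplitude
${\cal A}_i$ for $\lsp\rightarrow l_i^+W^-$. In the same way the neutrino mass
matrix is a symmetric bilinear expression in the two vectors. To all orders in the
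$R$-parity conserving couplings we thus have
\begin{align}
{\cal A}_i=p\,\xi_i+q\,\eta_i,\qquad
(m_\nu)_{ij}=a\,\xi_i\xi_j+b\,(\xi_i\eta_j+\eta_i\xi_j)+c\,\eta_i\eta_j\quad,
\label{eq:structure}
\end{align}
where the second form is familiar at one-loop level
\cite{Hirsch:2000ef,Diaz:2003as}. The coefficients $b$, $c$ and $q$ vanish at tree
level. For the light singlino we can take ${\cal A}_i=y_i$ and
$p=p^{(0)}+p^{(1)}$.

Completing the square gives
\begin{align}
&{\cal A}=p\,\hat\xi+\hat q\,\eta,\qquad
m_\nu=a\,\hat\xi\hat\xi^T+\hat c\,\eta\eta^T\quad,\\\nonumber
&\text{with}\quad\hat\xi=\xi+\frac ba\eta,\qquad\hat q=q-\frac{b}{a}p,\qquad
\hat c=c-\frac{b^2}{a}\quad.
\end{align}
The hatted quantities do not change under $\xi\rightarrow\xi+x\eta$. They are thus
free of the scheme dependent admixture of $\vec\epsilon$ in the definition of
$\vec\Lambda$.

One neutrino is massless. We take normal ordering and write
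$m_\nu=m_2u_2u_2^T+m_3u_3u_3^T$, where $(u_k)_i=U_{ik}^*$ and $U$ is the lepton
mixing matrix. The pairs $(\sqrt a\,\hat\xi,\sqrt{\hat c}\,\eta)$ and
$(\sqrt{m_3}\,u_3,\sqrt{m_2}\,u_2)$ both span the range of $m_\nu$. Equating the two
expressions for $m_\nu$ shows that the matrix relating them is complex orthogonal
\cite{Casas:2001,Ibarra:2003}. With a suitable sign of $\sqrt{\hat c}$ this means
\begin{align}\nonumber
\sqrt a\,\hat\xi&=\phantom{-}\sqrt{m_3}\cos z\;u_3+\sqrt{m_2}\sin z\;u_2\quad,\\
\sqrt{\hat c}\,\eta&=-\sqrt{m_3}\sin z\;u_3+\sqrt{m_2}\cos z\;u_2\quad.
\label{eq:CI}
\end{align}
The complex angle $z$ is not fixed by oscillation data. The usual fit, in which
$\vec\Lambda$ determines the atmospheric and reactor angles, corresponds to
$z\approx0$. At $z=0$ the two vectors are orthogonal. For comparison, the
normalized scalar product of $\vec\Lambda$ and $\vec\epsilon$ in the sample output
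of \cite{Liebler:2011} is $0.035$.

\subsection{One-loop coefficient of the solar mass}

At leading order $a$ is given by Equation~\eqref{eq:p0} and $\hat c=c$. For the
singlino also $\hat q=q$ within the accuracy of Section~\ref{sec:result}, because
$b/a$ is of one-loop order and $p$ is suppressed by $v^2/M^2$ or by a loop. It
remains to give $c$. We do so for $\lambda,\kappa\rightarrow0$ at fixed $\mu$ and
$m_S$, where the singlet fields do not contribute. The relevant graphs are known
\cite{Diaz:2003as,Grossman:1997,Davidson:2000}, and we evaluate them in our
conventions from Equation~\eqref{eq:master} with $\xi_i=0$.

The two neutrino vertices are either both of the quark type or both of the gaugino
type. In the first case the coupling is $h_b\eta_i$. There are three colors and
two orientations, the fermion line is $m_b/k^2$ and the scalar line is
\begin{align}
\langle\tilde b\,\tilde b^c\rangle
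=-\frac{m_b(A_b^*-\mu\tan\beta)}{(k^2+m_Q^2)(k^2+m_D^2)}\quad.
\end{align}
In the second case the vertices and the fermion line give
$\frac12\sum_rg_r^2M_r^*P_r$. The sleptons mix only with the heavy doublet
$H=s_\beta H_d-c_\beta\bar H_u$, with
$\langle H\tilde L_i^\dagger\rangle=-\Delta_iP_AP_L/s_\beta$ by
Equations~\eqref{eq:Gdi} and \eqref{eq:Gui}. The $D$-term
$V\supset\frac18(g^2+g'^2)\sin^22\beta\,(\phi^\dagger H)^2+h.c.$ then gives
\begin{align}
\langle\tilde\nu_i^*\tilde\nu_j^*\rangle
=-2m_Z^2c_\beta^2\,\Delta_i\Delta_j\,P_A^2P_L^2\quad.
\end{align}
The sum of both contributions is
\begin{align}\nonumber
c=\;&\frac{3h_b^2m_b^2}{8\pi^2}\,(A_b^*-\mu\tan\beta)\,
\frac{\ln(m_Q^2/m_D^2)}{m_Q^2-m_D^2}\\
&+m_Z^2c_\beta^2\,(m_{H_d}^2-m_L^2)^2\sum_rg_r^2M_r^*\int_kP_rP_A^2P_L^2\quad.
\label{eq:c}
\end{align}

\section{Decay widths of $\lsp\rightarrow l^\pm W^\mp$ and correlations to
neutrino mixing angles}
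\label{sec:correlations}

We now eliminate $\vec\xi$ and $\vec\eta$ in favor of the neutrino data. We first
give the general relation and then evaluate it for the singlino.

\subsection{General form of the correlation}

Inserting Equation~\eqref{eq:CI} into the amplitude gives
\begin{align}
{\cal A}=\frac{p}{\sqrt a}\Big[\sqrt{m_3}\,(\cos z-\rho\sin z)\,u_3
+\sqrt{m_2}\,(\sin z+\rho\cos z)\,u_2\Big],\qquad
\rho=\frac{\hat q\,\sqrt a}{p\,\sqrt{\hat c}}\quad.
\label{eq:amplitude}
\end{align}
The number $\rho$ depends only on $R$-parity conserving parameters. The flavor
fractions $B_i=|{\cal A}_i|^2/\sum_j|{\cal A}_j|^2$ are therefore, to all orders,
\begin{align}
B_i=\frac{\left|U_{i3}^*+t\,U_{i2}^*\right|^2}{1+|t|^2},\qquad
t=\sqrt{\frac{m_2}{m_3}}\;\frac{\rho+\tan z}{1-\rho\tan z}\quad.
\label{eq:generalcorrelation}
\end{align}
Radiative corrections thus shift $z$ to $z+\arctan\rho$ and have no other effect on
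the flavor pattern. In general each helicity amplitude has its own $\rho$. For the
light singlino all of them are proportional to $y_i$, so that
$B_i=\Gamma_i/\sum_j\Gamma_j$.

Two relations are independent of $z$. Writing
${\cal A}=\alpha_2u_2+\alpha_3u_3$, Equation~\eqref{eq:amplitude} implies
\begin{align}
\sum_iU_{i1}{\cal A}_i=0,\qquad
\frac{\alpha_2^2}{m_2}+\frac{\alpha_3^2}{m_3}
=\frac{p^2}{a}+\frac{\hat q^2}{\hat c}\quad.
\label{eq:sumrules}
\end{align}
The first has the same form as in the seesaw model with two right-handed neutrinos
\cite{Ibarra:2003}. It holds for all helicities and with any number of photons. By
the triangle inequality, none of the three numbers $|U_{i1}|\sqrt{\Gamma_i}$
exceeds the sum of the other two, whatever the nature of the LSP. The second
relation and $m_2<m_3$ give
\begin{align}
\sum_i|{\cal A}_i|^2=|\alpha_2|^2+|\alpha_3|^2
\geq m_2\left|\frac{\hat q^2}{\hat c}\right|\left|1+\rho^{-2}\right|\quad.
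\end{align}
The standard tree level prediction for the singlino, which we call $\Gamma^0_i$,
corresponds to $\sum_i|y_i|^2=|p^{(0)}|^2m_3/|a|$. For every $z$ we thus have
\begin{align}
\frac{\sum_i\Gamma_i}{\sum_i\Gamma_i^0}\geq E\left|1+\rho^{-2}\right|,\qquad
E=\frac{m_2}{m_3}\left|\frac{q}{p^{(0)}}\right|^2\left|\frac ac\right|\quad.
\label{eq:enhancement}
\end{align}

Let $\zeta$ denote a loop factor. Then $\hat c/a={\cal O}(\zeta)$. If $p$ is
dominated by its tree level value and $\hat q/p={\cal O}(\zeta)$, we get
$\rho={\cal O}(\zeta^{1/2})$. This is the situation for a bino or wino, whose
Yukawa coupling to $\phi^\dagger\ell_i$ is present at tree level. It is also the
situation for a higgsino, whose leading operator has dimension five and is
generated at tree level by gaugino exchange. In these cases the corrections to
Equation~\eqref{eq:oldcorrelation} are perturbative, in line with the findings of
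\cite{Liebler:2011}. For the singlino Section~\ref{sec:result} gives instead
\begin{align}
|\rho|\sim\frac{\zeta^{1/2}}{m_Z^2/M^2+\zeta}\quad,
\end{align}
which rises to ${\cal O}(\zeta^{-1/2})$ at large $M$.

\subsection{Absolute size of the corrections}

For an explicit example we take $M_1=M_2=-\mu=m_A=m_L=m_Q=m_D=M$ and $A_b=0$. With
this sign of $\mu$ the two terms of $c$ add up, and so do $p^{(0)}$ and $p^{(1)}$.
Thus $\rho$ is not enhanced by a cancellation in its denominator. We have
$m_{H_d}^2-m_L^2=-(1+c_\beta^2)M^2$, and all integrals are elementary:
\begin{align}
q&=-\lambda\,\frac{3g^2+g'^2}{96\pi^2}\,(1+c_\beta^2)(s_\beta+2c_\beta),\qquad
p^{(0)}=-\lambda\cos2\beta\,\frac{m_Z^2}{M^2},\qquad a=-\frac{m_Z^2}{M}\quad,
\label{eq:deg1}\\
p^{(1)}&=\frac{\lambda}{16\pi^2}\left[\frac{3g^2+g'^2}{12}
\left(6s_\beta^2+c_\beta^2-s_\beta c_\beta\right)-g'^2\cos2\beta\right]\quad,\\
c&=\frac{m_Z^2}{16\pi^2M}\left[\frac{g^2+g'^2}{12}\,c_\beta^2(1+c_\beta^2)^2
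+6h_b^2\,\frac{m_b^2}{m_Z^2}\tan\beta\right]\quad.
\label{eq:deg3}
\end{align}
The coupling $\lambda$ cancels in $\rho$ and $E$. Table~\ref{tab:values} lists the
values of these expressions for $g^2=0.42$, $g'^2=0.13$, $m_b=2.5$~GeV and
$h_b=\sqrt2m_b/v_d$. We use $m_2=8.6$~meV, $m_3=50$~meV,
$\sin^2\theta_{12}=0.304$ and $\sin^2\theta_{13}=0.0224$ from the global fit
\cite{NuFit7}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{| c || c | c | c | c || c | c |}
\hline
$\tan\beta$ & $10^3\,q/\lambda$ & $10^3\,p^{(0)}/\lambda$ & $10^3\,p^{(1)}/\lambda$
& $\sqrt{|a/c|}$ & $|\rho|$ & $E$\\
\hline\hline
$3$ & $-2.55$ & $6.7$ & $4.5$ & $168$ & $39$ & $720$\\
$10$ & $-1.77$ & $8.2$ & $5.1$ & $335$ & $45$ & $910$\\
$30$ & $-1.57$ & $8.3$ & $5.2$ & $79$ & $9$ & $38$\\
\hline
\end{tabular}
\end{center}
\caption{Leading order values from
Equations~\eqref{eq:deg1}--\eqref{eq:deg3} for $M=1$~TeV. The enhancement $E$
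grows like $M^4$. For $M\rightarrow\infty$ the three values of $|\rho|$ tend to
$96$, $116$ and $24$.}
\label{tab:values}
\end{table}

Two effects combine in these numbers. The suppression $m_Z^2/M^2$ of the tree level
coefficient is comparable to a loop factor already at $1$~TeV. In addition
$|\vec\eta|$ is much larger than $|\vec\xi|$, because it has to produce $m_2$
through a loop. As an example take $\tan\beta=10$, $\lambda=0.01$, $m_S=200$~GeV and
$z=0$. Equation~\eqref{eq:width}, summed over flavors and charges, then gives
$1.4\cdot10^{-16}$~GeV. These channels alone limit the proper decay length to
$1.5$~m, whereas their tree level widths correspond to $1.3$~km.

\subsection{Correlation between singlino decays and the solar angle}

The normalized amplitude is a unit vector which makes the angle $\arctan|t|$ with
$u_3$ and the angle $\arctan(1/|t|)$ with $u_2$. After adjusting its overall phase,
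its distance from either vector is at most the corresponding angle. Hence
\begin{align}
\left|\sqrt{B_i}-|U_{i3}|\right|\leq|t|,\qquad
\left|\sqrt{B_i}-|U_{i2}|\right|\leq\frac1{|t|}\quad.
\label{eq:errorbounds}
\end{align}
The known correlation is the case $z=\rho=0$. Keeping the same fit to the neutrino
data, $z=0$, we have $|t|=0.41\,|\rho|$, which is between $4$ and $19$ in
Table~\ref{tab:values}. Up to the error given by the second inequality, the
singlino therefore obeys
\begin{align}
\frac{\Gamma_e}{\Gamma_e+\Gamma_\mu+\Gamma_\tau}
=\sin^2\theta_{12}\cos^2\theta_{13},\qquad
\frac{\Gamma_\mu}{\Gamma_\tau}
=\left|\frac{c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}}
{c_{12}s_{23}+s_{12}c_{23}s_{13}e^{i\delta}}\right|^2\quad.
\label{eq:newcorrelation}
\end{align}
Here $s_{ij}$, $c_{ij}$ and $\delta$ refer to the standard parametrization of $U$,
with $\theta_{12}=\theta_{sol}$ and $\theta_{23}=\theta_{atm}$. The electron fraction
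measures the solar angle. For $\tan\beta=10$
Equation~\eqref{eq:generalcorrelation} puts it at $0.30\pm0.01$ for any phase of
$t$, compared with $\sin^2\theta_{13}=0.022$ at tree level. For
$\theta_{13}\rightarrow0$ the ratio $\Gamma_\mu/\Gamma_\tau$ becomes
$\cot^2\theta_{atm}$, the inverse of Equation~\eqref{eq:oldcorrelation}.

Like the old correlation, Equation~\eqref{eq:newcorrelation} requires small $z$. For
general $z$ let $t_0$ be the value of $t$ at $\rho=0$ and $t_\infty$ its limit for
$|\rho|\rightarrow\infty$. Equation~\eqref{eq:generalcorrelation} gives
\begin{align}
t_0\,t_\infty=-\frac{m_2}{m_3}\quad.
\end{align}
The closer the tree level pattern is to the atmospheric one, the closer the
loop-dominated pattern is to the solar one. No choice of $z$ makes both of them
atmospheric.

The singlino keeps its tree level flavor pattern only where $|\rho|$ is small. For
heavy spectra this means being close to a zero of Equation~\eqref{eq:q}, for example
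$m_{H_d}^2=m_L^2$ at the scale $M$. Even there the width is changed by $p^{(1)}$,
which does not decouple either.

\section{Conclusion}
\label{sec:conclusion}

In the $\mu\nu$SSM with one right-handed neutrino superfield, the rotation which
removes the bilinear terms also removes the neutrino Yukawa couplings. The tree
level decay of a light singlino is therefore suppressed by the square of the heavy
masses. We have shown that soft supersymmetry breaking regenerates the Yukawa
coupling at one-loop level, and we have calculated it in closed form. The result is
finite, independent of gauge and scheme, and does not decouple.

For heavy superpartners this loop is the leading amplitude. In our examples at
$1$~TeV it increases the width of $\lsp\rightarrow l^\pm W^\mp$ by factors of about
$40$ to $900$. The statement that complete one-loop corrections restore the
correlation with the atmospheric angle thus does not hold for a singlino in
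general. For universal lepton couplings it is replaced by
Equation~\eqref{eq:generalcorrelation}, which is valid to all orders and covers
gauginos, higgsinos and singlinos. With the usual fit to the neutrino data, a
loop-dominated singlino produces an electron in $30\%$ of its $lW$ decays. A flavor
pattern governed by $\vec\epsilon$ can consequently not be taken as evidence for
spontaneous $R$-parity violation \cite{Hirsch:2008}.

The explicit coefficients are the leading terms of an expansion in $m_S/M$ and
$v/M$, and they do not cover strongly mixed singlino-higgsino states. At large
$\tan\beta$ the $\tau$ Yukawa coupling, which is contained in Equation~\eqref{eq:q},
should also be included in the neutrino mass matrix. A numerical calculation in the
on-shell scheme, organized as described in Section~\ref{sec:onshell}, could treat
both cases and has to reproduce Equation~\eqref{eq:main} in the heavy mass limit.

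\appendix

\section{Checks of the one-loop coupling}
\label{sec:checks}

The gauge contributions of Section~\ref{sec:loop} can be tested in three
independent ways. We write $C=C_1+C_2$.

First we replace $\ell_i$ by $\psi_d$ in the vertex graph, so that $G_{di}$ becomes
$G_{dd}$. The $k^2$ term of Equation~\eqref{eq:yV} is then logarithmically
divergent. It corrects the tree level coupling $-\lambda s_\beta$ by the factor
$1+4C\ln(Q/M)/(16\pi^2)$, where $Q$ is the cutoff, and so contributes $-4C$ to
$16\pi^2\,d\ln\lambda/d\ln Q$. The standard contributions of the gauge bosons and
of the gaugino loops on the higgsino and Higgs legs are $-3C$, $C$ and $2C$. The sum
is $-4C=-3g^2-g'^2$, the gauge term in the running of $\lambda$ in the NMSSM
\cite{Ellwanger:2009dp}.

Second we make the same replacement in Equation~\eqref{eq:yl}, so that $G_{ui}$
becomes $G_{ud}$. For real gaugino masses of order $M\ll m_A$ the higgsino mass is
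shifted by
\begin{align}
\mu(M)-\mu(m_A)\supset-\frac{s_\beta c_\beta}{16\pi^2}
\left(3g^2M_2+g'^2M_1\right)\ln\frac{m_A}{M}\quad.
\end{align}
This agrees with the term
$3\tilde g_u\tilde g_dM_2+\tilde g_u'\tilde g_d'M_1$ in $16\pi^2\,d\mu/d\ln Q$ in
split supersymmetry \cite{Giudice:2004}, where $\tilde g_u=gs_\beta$,
$\tilde g_d=gc_\beta$ and likewise for $g'$.

Third we consider the pole of the light doublet. The coefficient of $1/k^2$ at
$k^2\rightarrow0$ in the integrand of $y_i^V+y_i^\ell+y_i^S$ is
\begin{align}
\frac{\lambda\xi_i}{\mu}\left[2c_\beta^2\sum_r\frac{C_r}{M_r}
-2s_\beta^2\sum_r\frac{C_r}{M_r}+\cos2\beta\,\frac{g'^2}{M_1}\right]
=\frac{\lambda\xi_i\cos2\beta}{\mu}
\left[2\sum_r\frac{C_r}{M_r}+\frac{g'^2}{M_1}\right]\quad.
\end{align}
It must equal the result of closing a $\phi$ loop in the dimension six operator of
Equation~\eqref{eq:treeoperators}. The two possible contractions give $T^aT^a$ and
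$T^a\,\text{Tr}\,T^a$, and they reproduce the two terms on the right-hand side. This
tests the relative signs and weights of all three graphs.

\end{document}
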